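\documentclass{amsart}
\usepackage{a4wide,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}
\newcommand{\tp}{\otimes}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\End}{{\sf End}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\cok}{{\sf Coker}}
\newcommand{\GL}{{\sf GL}}

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\begin{document}

\title{Quadratic systems and self-equivalences of one-connected
four-dimensional complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Let $X$ be a one-connected CW-complex. The homotopy classes of self-equivalences
of $X$ form a group $\E(X)$, and those which induce the identity on integral
homology form a normal subgroup $\E_*(X)$. We are concerned with the quotient
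$$\B(X)=\E(X)/\E_*(X).$$
Which groups are of this form? The question appears in the list
\cite[Problem 19]{arkowitz}, as a companion to Kahn's realization problem for
$\E(X)$.

Costoya, M\'endez and Viruel \cite{CMV} studied it for $A^2_n$-polyhedra, that is,
for $(n-1)$-connected complexes of dimension at most $n+2$. For $n\geq 3$ and $X$
of finite type they proved that $\B(X)$ is trivial or has elements of even order.
For $n=2$ they found strong restrictions on a complex for which $\B(X)$ has odd
order, and they proposed the following (Conjecture 1.4 in the arXiv version of
\cite{CMV}).

\medskip

{\bf Conjecture}. Let $X$ be an $A^2_2$-polyhedron. If $\B(X)$ is a nontrivial
finite group, then it contains an element of even order.

\medskip

We show that the conjecture is false, and that in dimension four there is no
restriction at all. Every group $G$ is isomorphic to $\B(X)$ for a one-connected
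four-dimensional complex $X$, which is finite when $G$ is finite. Moreover $G$
acts on $X$, and $\E(X)\cong \E_*(X)\rtimes G$ (Theorem \ref{allgroups}). The
statement fails in dimension three, and it fails for $A^2_n$-polyhedra with
$n\geq 3$, even if one allows infinite complexes (Proposition \ref{stable}). In
the earlier solutions of Kahn's problem, for finite groups in \cite{CV} and for
arbitrary groups in \cite{benkhalifa}, \cite{BYL}, the spaces are built from
differential graded algebras with generators of high degree. The homology of our
complex consists of two vector spaces over $\Z/2\Z$, in degrees two and three.

Next we ask which infinite groups come from finite complexes. Sullivan
\cite{sullivan} and Wilkerson \cite{wilkerson} proved that the group $\E(X)$ of a
finite one-connected complex is commensurable with an arithmetic group. For
$\B(X)$ in dimension four we obtain an answer up to isomorphism. The groups
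$\B(X)$, where $X$ is a finite $A^2_2$-polyhedron with $2H_2X\neq 0$, are exactly
the congruence subgroups of linear algebraic groups over $\Q$ which have a central
element of order two (Theorem \ref{finitecomplexes}). If $2H_2X=0$, then $\B(X)$
is commensurable with some $\GL_r(\Z)\times \GL_s(\Z)$. Thus the problem for
finite $A^2_2$-polyhedra is solved for all finite groups and for all groups outside
these commensurability classes. Inside them there remain the infinite congruence
groups without a central involution. Some of these occur, and we do not give an
intrinsic criterion for them.

The tool is Whitehead's functor $\Ga$. A subgroup $W\subset \Ga(H)$ cuts out the
cone of those $x\in H$ for which $\ga(x)\in W$, and we choose $W$ so that the
linear symmetries of this cone can be read off. For the first theorem the cone
encodes a graph. The idea of passing through a graph with a given automorphism
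group is taken from \cite{CV}, and it was used for evolution algebras in
\cite{CLTV}. For the second theorem the cone encodes a quotient of the group ring
of $G$. Related realizations of algebraic groups, as automorphism groups of
algebras and as stabilizers of tensors or subschemes, are given in \cite{GP},
\cite{milne}, \cite{florence}. Our proof does not depend on them.

\section{On Whitehead's quadratic functor}

\subsection{The functor $\Ga$}\label{gamma}
All facts recalled in this subsection go back to \cite{whitehead}. For an abelian
group $H$, the group $\Ga(H)$ is generated by symbols $\ga(x)$, $x\in H$. The
relations say that $\ga(-x)=\ga(x)$ and that
$$[x,y]:=\ga(x+y)-\ga(x)-\ga(y)$$
is bilinear. They imply $\ga(nx)=n^2\ga(x)$. The functor $\Ga$ preserves filtered
colimits, it takes finite groups to finite groups, and
$$\Ga(H\oplus H')=\Ga(H)\oplus\Ga(H')\oplus (H\tp H'),\quad \Ga(\Z)=\Z,\quad
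\Ga(\Z/2\Z)=\Z/4\Z.$$
We need two consequences.

If $H$ is free, then $\ga(x)\mapsto x\tp x$ identifies $\Ga(H)$ with the group of
symmetric tensors in $H\tp H$.

If $H$ is a vector space over $\Z/2\Z$ with basis $(e_i)$, then $\Ga(H)/2\Ga(H)$
has a basis consisting of the $\ga(e_i)$ and of the $[e_i,e_j]$, one for each
unordered pair of distinct indices.

\begin{Le}\label{congr}
Let $f$ be an endomorphism of $H$ with $(f-1)H\subset NH$, where $N\geq 1$. Then
$(\Ga(f)-1)\Ga(H)\subset N\Ga(H)$.
\end{Le}

{\it Proof}. If $f(x)=x+Ny$, then $\ga(f(x))-\ga(x)=N[x,y]+N^2\ga(y)$.

\subsection{Quadratic systems}

\begin{De}
A \emph{quadratic system} is a pair $(H,W)$, where $H$ is an abelian group and $W$
is a subgroup of $\Ga(H)$. Its \emph{automorphism group} and its \emph{cone} are
$$\Aut(H,W)=\{f\in \Aut(H)\mid \Ga(f)W=W\},\qquad
C(H,W)=\{x\in H\mid \ga(x)\in W\}.$$
If $H$ is free, we write $H_\Q=H\tp\Q$ and define the \emph{rational cone}
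$$C_\Q(H,W)=\{x\in H_\Q\mid x\tp x\in W\tp \Q\}.$$
\end{De}

Since $\Ga(f)\ga(x)=\ga(f(x))$, the group $\Aut(H,W)$ preserves both cones.

\section{Algebraic models of $A^2_n$-polyhedra}

\subsection{Whitehead's exact sequence}
Let $X$ be an $A^2_n$-polyhedron, $n\geq 2$, and write $H_i=H_iX$. Put $\Ga_2=\Ga$
and $\Ga_n=(-)\tp \Z/2\Z$ for $n\geq 3$. One has a natural exact sequence
\begin{equation}\label{wes}
H_{n+2}\overset{\partial}\longrightarrow \Ga_n(H_n)\longrightarrow
\pi_{n+1}X\longrightarrow H_{n+1}\longrightarrow 0 .
\end{equation}
For $n=2$ the middle map takes $\ga(x)$ to the composite of $x\in H_2=\pi_2X$ with
the Hopf map. It takes $[x,y]$ to the Whitehead product of $x$ and $y$, up to
sign. The sequence defines a class
$$\xi\in \Ext(H_{n+1},\cok(\partial)).$$
Every automorphism of the sequence (\ref{wes}) is induced by a self-equivalence of
$X$. We use this classical theorem in the following form (\cite{whitehead}, see
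also \cite{baues}, \cite{CMV}).

\begin{The}[Whitehead]\label{wh}
The group $\B(X)$ consists of the triples
$$(f_n,f_{n+1},f_{n+2})\in \Aut(H_n)\times\Aut(H_{n+1})\times\Aut(H_{n+2})$$
such that
\begin{equation}\label{conditions}
\Ga_n(f_n)\,\partial=\partial f_{n+2}\qquad {\rm and}\qquad
\bar f_*(\xi)=f_{n+1}^*(\xi).
\end{equation}
Here $\bar f$ is the endomorphism of $\cok(\partial)$ induced by $\Ga_n(f_n)$.
\end{The}

\subsection{Complexes without cells of odd dimension}

\begin{Le}\label{even}
Let $(H,W)$ be a quadratic system, where $H$ is free of finite rank. Then there is
a finite complex $X$, obtained from a wedge of $2$-spheres by attaching $4$-cells,
such that $H_2X=H$ and $\B(X)\cong \Aut(H,W)$.
\end{Le}

{\it Proof}. Let $Y$ be a wedge of $2$-spheres with $H_2Y=H$, so that
$\pi_3Y=\Ga(H)$. The group $W$ is free of finite rank. Attach $4$-cells to $Y$
along a basis of $W$. Then $H_3X=0$, $H_4X=W$, and $\partial$ is the inclusion.
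Now apply Theorem \ref{wh}.

\section{Graphs}

\subsection{Graphs with a given group}
Our graphs have neither loops nor multiple edges. Every group $G$ is the
automorphism group of a graph \cite{degroot}, \cite{sabidussi}, and the graph can
be taken finite if $G$ is finite \cite{frucht}. We may assume that the graph is
connected, since otherwise its complement is. We may also assume that it has more
than one vertex: for the trivial group take the tree with three legs of lengths
$1$, $2$ and $3$.

\begin{Le}\label{graph}
For any group $G$ there is a graph $\mathcal G$ with $\Aut(\mathcal G)\cong G$,
finite if $G$ is finite, such that
\begin{enumerate}
\item[(a)] $\mathcal G$ contains no triangle,
\item[(b)] every vertex has at least two neighbours,
\item[(c)] the edges have an orientation which is invariant under
$\Aut(\mathcal G)$.
\end{enumerate}
\end{Le}

{\it Proof}. Start with a graph $\mathcal G_0$ as above, with vertex set $V_0$ and
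edge set $E_0$. Let $\Theta$ be the graph consisting of two vertices $p,q$, joined
by three paths of lengths $2$, $3$ and $4$. To obtain $\mathcal G$, add to
$\Theta$ the set $V_0\sqcup E_0$ of new vertices. Join each $v\in V_0$ to $p$ and
to all $e\in E_0$ which contain $v$. Property (b) is clear.

The subgraph on $V_0\sqcup E_0\sqcup\{p\}$ is bipartite and meets $\Theta$ only in
$p$. Hence all odd cycles of $\mathcal G$ lie in $\Theta$. They have lengths $5$
and $7$, which gives (a), and their union is $\Theta$. So any automorphism
preserves $\Theta$. It fixes $p$, the only vertex of $\Theta$ with a neighbour
outside $\Theta$, and therefore it fixes $\Theta$ pointwise. It then preserves
$V_0$ and $E_0$, and we get $\Aut(\mathcal G)=\Aut(\mathcal G_0)$. For (c), orient
the edges of $\Theta$ arbitrarily and all other edges away from $V_0$.

\subsection{The quadratic system of a graph}
Let $\mathcal G$ be a graph with vertex set $I$, and let $V$ be the vector space
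over $\Z/2\Z$ with basis $(e_i)_{i\in I}$. We let $W_{\mathcal G}\subset \Ga(V)$
be the subgroup generated by $2\Ga(V)$, by all $\ga(e_i)$, and by those
$[e_i,e_j]$ for which $ij$ is an edge.

\begin{Le}\label{graphsystem}
If $\mathcal G$ satisfies {\rm (a)} and {\rm (b)}, then
$\Aut(V,W_{\mathcal G})=\Aut(\mathcal G)$, where the latter group acts by
permuting the basis.
\end{Le}

{\it Proof}. Automorphisms of $\mathcal G$ preserve $W_{\mathcal G}$. For the
converse we compute the cone $C=C(V,W_{\mathcal G})$. If $S\subset I$ is finite,
then
$$\ga\Big(\sum_{i\in S}e_i\Big)=\sum_{i\in S}\ga(e_i)+
\sum_{\{i,j\}\subset S}[e_i,e_j].$$
By Section \ref{gamma}, this element lies in $W_{\mathcal G}$ iff any two vertices
of $S$ are adjacent. By (a), the cone therefore consists of $0$, the $e_i$, and
the $e_i+e_j$ for the edges $ij$.

For a nonzero $x\in C$ put
$$L(x)=\{y\in C\mid y\neq 0,\ y\neq x,\ x+y\in C\}.$$
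The set $L(e_i)$ contains $e_j$ and $e_i+e_j$ for every neighbour $j$ of $i$. By
(b) it has at least four elements. On the other hand
$L(e_i+e_j)=\{e_i,e_j\}$. Indeed, for any other admissible $y$ the support of
$x+y$ would have three or four elements, unless $y$ corresponds to an edge meeting
$ij$, and in that case $x+y\in C$ would give a triangle.

An element of $\Aut(V,W_{\mathcal G})$ preserves $C$ and the cardinality of
$L(x)$. Hence it permutes the $e_i$, and it permutes the elements $e_i+e_j$ which
belong to edges.

\subsection{Realization of arbitrary groups via graphs}

\begin{The}\label{allgroups}
For any group $G$ there is a one-connected four-dimensional CW-complex $X$ with a
cellular action of $G$, such that the composite
$$G\to \E(X)\to \B(X)$$
is an isomorphism. In particular $\E(X)\cong \E_*(X)\rtimes G$. If $G$ is finite,
then $X$ can be taken finite.
\end{The}

{\it Proof}. Take $\mathcal G$ as in Lemma \ref{graph}. Let $I$ be its set of
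vertices, let $J$ be its set of edges with the invariant orientation, and put
$K=I\sqcup J$. Consider the wedge
$$Y=\bigvee_{i\in I}(S^2_i\cup_2 e^3_i)\ \vee\ \bigvee_{k\in K}S^3_k,$$
on which $G$ acts by permuting the summands. For $i\in I$ let
$\alpha_i:S^3\to S^2_i$ be a copy of a fixed Hopf map. For $k=(i,j)\in J$ let
$\alpha_k:S^3\to S^2_i\vee S^2_j$ be a copy of a fixed Whitehead product map. For
$k\in K$ let $\beta_k$ be the composite
$$S^3\longrightarrow S^3\vee S^3\overset{(2,\alpha_k)}\longrightarrow Y,$$
where the first arrow is a fixed pinch map and $2:S^3\to S^3_k$ is a copy of a
fixed map of degree two. Define $X$ by attaching a $4$-cell to $Y$ along each
$\beta_k$. We have $g\circ\beta_k=\beta_{gk}$ for $g\in G$, so the action of $G$
extends to $X$.

The maps $\alpha_k$ land in the $2$-skeleton. Hence $H_2X=V$, $H_4X=0$, and $H_3X$
is the vector space over $\Z/2\Z$ on the classes $\sigma_k$ of the spheres
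$S^3_k$. The sequence (\ref{wes}) becomes
$$0\to \Ga(V)\to \pi_3X\to H_3X\to 0.$$
Lifting an element of $H_3X$ to $\pi_3X$ and doubling it, one obtains a
homomorphism
$$\delta:H_3X\to \Ga(V)/2\Ga(V).$$
Since $\beta_k$ is null-homotopic in $X$, we have $\delta(\sigma_i)=\ga(e_i)$ for
$i\in I$ and $\delta(\sigma_k)=[e_i,e_j]$ for $k=(i,j)\in J$. Thus $\delta$ is
injective, with image $W_{\mathcal G}/2\Ga(V)$.

Let a self-equivalence of $X$ induce $f_2$ and $f_3$ on homology. By naturality
$\delta f_3=\Ga(f_2)\delta$. It follows that $f_2\in \Aut(V,W_{\mathcal G})$ and
that $f_2$ determines $f_3$. By Lemma \ref{graphsystem} we obtain a monomorphism
$\B(X)\to \Aut(\mathcal G)=G$. Its composite with $G\to \B(X)$ is the identity of
$G$, so both maps are isomorphisms.

\begin{Co}
Every finite group of odd order is isomorphic to $\B(X)$ for a finite
$A^2_2$-polyhedron $X$. In particular the conjecture of \cite{CMV} is false.
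\end{Co}

\section{Congruence groups}

\subsection{Definition}
For a subgroup $G\subset \GL_n(\Z)$ we let $\overline G$ be the set of rational
$n\times n$ matrices which satisfy all polynomial equations over $\Q$ that hold on
$G$. This is the Zariski closure of $G$. It is stable under multiplication by
elements of $G$, and its elements have determinant $\pm1$.

\begin{De}\label{defcong}
A \emph{congruence group} is a group isomorphic to a subgroup
$G\subset \GL_n(\Z)$, for some $n$, with the following property. There is an
$N\geq 1$ such that every integral matrix $h\in \overline G$ with $h\equiv 1$
$({\rm mod}\ N)$ belongs to $G$.
\end{De}

These are the congruence subgroups of linear algebraic groups over $\Q$. One may
always replace $N$ by a multiple. Finite groups are congruence groups, and if $G$
is a congruence group then so is $G\times \Z/2\Z$.

Two groups are called \emph{commensurable} if they have isomorphic subgroups of
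finite index.

\subsection{A necessary condition}

\begin{Pro}\label{necessary}
Let $X$ be a finite $A^2_2$-polyhedron.

{\rm i)} $\B(X)$ is a congruence group.

{\rm ii)} If $2H_2X\neq 0$, then $\B(X)$ has a central element of order two.

{\rm iii)} If $2H_2X=0$, then $\B(X)$ is commensurable with
$\GL_r(\Z)\times\GL_s(\Z)$, where $r$ and $s$ are the torsion-free ranks of $H_3X$
and $H_4X$.
\end{Pro}

{\it Proof}. Write $H_i=T_i\oplus F_i$ with $T_i$ finite and $F_i$ free, and put
$H=H_2\oplus H_3\oplus H_4$. Choose $N\geq 2$ which annihilates the torsion
subgroups of $H$ and of $\Ga(H_2)$. In each of these two groups a torsion element
divisible by $N$ is then zero. We have $\Ga(H_2)\tp\Q=\Ga(F_2)\tp \Q$, so
$\partial$ induces a map
$$\partial_\Q:F_4\tp\Q\to \Ga(F_2)\tp\Q.$$
Let $P$ be the group of triples $g=(g_2,g_3,g_4)\in\prod_i\GL(F_i)$ such that
$$g_i\equiv 1\ ({\rm mod}\ N)\qquad {\rm and}\qquad
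\Ga(g_2)\partial_\Q=\partial_\Q g_4.$$
We claim that $g\mapsto (1\oplus g_i)_i$ identifies $P$ with the kernel of
$\B(X)\to \Aut(H/NH)$.

If $f$ lies in this kernel, then $(f_i-1)H_i\subset NH_i=NF_i$. So $f_i$ is the
identity on $T_i$ and preserves $F_i$, and $f$ comes from $P$. Conversely, let
$g\in P$ and $f_i=1\oplus g_i$. The homomorphism
$$\Ga(f_2)\partial-\partial f_4=(\Ga(f_2)-1)\partial-\partial(f_4-1)$$
takes torsion values, and by Lemma \ref{congr} these values are divisible by $N$.
Hence it vanishes. Next, for $D=\cok(\partial)$ we have
$$\Ext(H_3,D)\cong\Ext(T_3,D)\cong\bigoplus_j D/d_jD$$
naturally in $D$, where all $d_j$ divide $N$. Since $f_3$ is the identity on $T_3$
and $(\bar f-1)D\subset ND$, both $f_3^*$ and $\bar f_*$ are the identity. The
claim now follows from Theorem \ref{wh}.

i) Let $\B(X)$ act on each $F_i\cong H_i/T_i$, and by permutation matrices on the
free abelian group generated by the finite set $H/NH$. By the claim this
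representation is faithful. An integral matrix in the Zariski closure of its image
is block diagonal, of the form $(g_2,g_3,g_4,\sigma)$. Here $\det g_i=\pm1$,
$\Ga(g_2)\partial_\Q=\partial_\Q g_4$, and $\sigma$ is a permutation matrix. If
the matrix is congruent to $1$ modulo $N$, then $\sigma=1$ and
$(g_2,g_3,g_4)\in P$. By the claim it lies in the image.

ii) Since $\Ga(-1)$ is the identity, the central element $(-1,1,1)$ of
$\prod_i\Aut(H_i)$ satisfies (\ref{conditions}). It has order two if $2H_2\neq0$.

iii) In this case $F_2=0$. Hence $P$ has finite index both in $\B(X)$ and in
$\GL(F_3)\times \GL(F_4)$.

\subsection{The ring of a congruence group}
If $A$ is a ring and $u\in A$, we write $\Ga(u)$ for the endomorphism of $\Ga(A)$
induced by left multiplication by $u$. For a subgroup $T\subset\Ga(A)$ we put
$$U(A,T)=\{u\in A^\times\mid \Ga(u)T=T\}.$$

\begin{Pro}\label{ring}
Let $G$ be a congruence group with a central element $z$ of order two. Then
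$G\cong U(A,T)$ for a nonzero ring $A$ and a subgroup $T\subset \Ga(A)$. The
additive group of $A$ is free of finite rank and is generated by units.
\end{Pro}

{\it Proof}. Let $G\subset\GL_n(\Z)$ and $N$ be as in Definition \ref{defcong}. We
may assume that $z\not\equiv 1$ $({\rm mod}\ N)$. Let $G_N$ be the normal subgroup
of elements congruent to $1$ modulo $N$, and list its cosets as
$$C_1=G_N,\ C_2,\dots,C_m,\ zC_1,\dots,zC_m.$$
Choose $d\geq 1$ such that $\overline G$ is defined by equations of degree at most
$d$ which hold on $G$. In this proof $P$ and $Q$ denote rational polynomials of
degree at most $d$ in the entries of a matrix.

Let $R$ be the space of functions $\varphi:G\to \Q$ which satisfy
$\varphi(zg)=-\varphi(g)$ and which agree with such a polynomial on each coset of
$G_N$. It is stable under left and right translations. It is spanned by the
functions $\varphi_{i,P}$, where
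$$\varphi_{i,P}(g)=\begin{cases} P(g),& g\in C_i,\\ -P(zg),& g\in zC_i,\\
0,&{\rm otherwise}.\end{cases}$$
An element $a=\sum n_gg$ of the group ring $\Z G$ defines a linear form
$a(\varphi)=\sum n_g\varphi(g)$ on $R$. The elements which define the zero form
constitute a two-sided ideal, and we let $A$ be the quotient ring. Taking monomials
for $P$, we see that $R$ is spanned by finitely many integer-valued functions.
Hence $A$ is additively free of finite rank. The map $G\to A^\times$ is injective,
because the values $\varphi_{1,P}(g)$ with $\deg P\leq 1$ distinguish $1$ from all
other elements of $G$. We regard it as an inclusion. Then $G$ generates $A$
additively, and $z=-1$ in $A$.

Let $T\subset \Ga(A)$ be generated by the $\ga(g)$, $g\in G$. Clearly
$G\subset U(A,T)$. Conversely, let $u\in U(A,T)$. Then
$\ga(u)=\Ga(u)\ga(1)\in T$. Since $\ga(zg)=\ga(g)$, we can write
$$u\tp u=\sum n_g\, g\tp g,\qquad n_g\in \Z,$$
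as a finite sum over $g\in C_1\cup\dots\cup C_m$. Put $u_i(P)=u(\varphi_{i,P})$.
Evaluation on $\varphi_{i,P}\tp\varphi_{j,Q}$ gives
\begin{equation}\label{mult}
u_i(P)u_j(Q)=0\ \ (i\neq j),\qquad
u_i(P)u_i(Q)=\sum_{g\in C_i}n_gP(g)Q(g).
\end{equation}
In particular at most one of the forms $u_i$ is nonzero.

Represent $u^{-1}$ by $\sum m_gg\in\Z G$, and put
$\psi(x)=\sum m_g\varphi_{1,1}(xg)$. Then $u(\psi)=\varphi_{1,1}(1)=1$. The
function $\psi\in R$ is integer-valued and constant on cosets of $G_N$, so it is an
integral combination of the $\varphi_{j,1}$. Thus the integers $u_j(1)$ generate
the unit ideal. It follows that $u_i(1)=\pm1$ for one index $i$, and that $u_j=0$
for $j\neq i$. Since $-u=zu$, we may assume that $u_i(1)=1$.

Taking $Q=1$ in (\ref{mult}), we obtain
\begin{equation}\label{average}
u_i(P)=\sum_{g\in C_i}n_gP(g),\qquad \sum_{g\in C_i}n_g=1.
\end{equation}
By (\ref{mult}) and (\ref{average}) we have $u_i(PQ)=u_i(P)u_i(Q)$ whenever
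$\deg P+\deg Q\leq d$. Therefore $u_i(P)=P(h)$ for all $P$, where $h$ is the
integral matrix $\sum_{g\in C_i}n_gg$. If $P$ vanishes on $G$, then $P(h)=0$ by
(\ref{average}). Hence $h\in \overline G$.

Fix $c\in C_i$. All elements of $C_i$ are congruent to $c$ modulo $N$, so the
second equality in (\ref{average}) gives $h\equiv c$ $({\rm mod}\ N)$. Thus
$c^{-1}h$ is an integral matrix in $\overline G$ which is congruent to $1$. By
Definition \ref{defcong} it lies in $G$, and so $h\in C_i$. Now
$u(\varphi_{j,P})=\varphi_{j,P}(h)$ for all $j$ and $P$. This means that $u=h$ in
$A$.

\subsection{The quadratic system of a ring}

\begin{Pro}\label{ringsystem}
Let $A$ be a nonzero ring whose additive group is free of finite rank and is
generated by units, and let $T$ be a subgroup of $\Ga(A)$. Then there is a
quadratic system $(H,W)$, with $H$ nonzero and free of finite rank, such that
$\Aut(H,W)\cong U(A,T)$.
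\end{Pro}

{\it Proof}. Choose units $s_0=1,s_1,\dots,s_k$, $k\geq2$, which generate $A$
additively. Repetitions are allowed. Let $H$ be the free left $A$-module on the
union $I$ of three disjoint sets
$$\{{\sf a},{\sf a}_0,\dots,{\sf a}_k\},\qquad
\{{\sf b}_0,\dots,{\sf b}_k\},\qquad
\{{\sf c},{\sf c}_0,\dots,{\sf c}_k\}.$$
The coordinates of $x\in H$ are denoted by $x_i$, $i\in I$. Let $\mathcal V$
consist of the basis vectors and of the vectors
$$v_*={\sf a}_0+{\sf b}_1+{\sf c}_2,\qquad
v^j={\sf a}+{\sf b}_j+{\sf c}_j,\qquad
w^j={\sf a}_j+s_j{\sf b}_j+{\sf c}\qquad (0\leq j\leq k).$$
We call the supports of the latter vectors \emph{triples}. A triple has one element
in each of the three sets, and two different triples share at most one element.

The nonzero coordinates of any $v\in\mathcal V$ are units. So $Av$ is a direct
summand of $H$, and $x\mapsto xv$ yields an isomorphism
$$\Ga(A)\cong \Ga(Av)\subset\Ga(H),\qquad t\mapsto t^v.$$
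Inside $H\tp H=\bigoplus_{i,j\in I}A\tp A$, the $(i,j)$-component of $t^v$ is
$t\cdot(v_i\tp v_j)$. Consider a sum $\sum_v (t_v)^v$. For $i\neq j$ at most one
$v$ contributes to its $(i,j)$-component. These components determine $t_v$ for all
$v$ supported on a triple, and then the diagonal components determine the other
$t_v$. Hence the sum of the subgroups $\Ga(Av)$, $v\in \mathcal V$, is direct.

Choose pairwise distinct positive integers $m_v$, $v\neq v_*$. If $T$ has finite
index in $\Ga(A)$, we take them larger than this index. Put
$$W=T^{v_*}\oplus\bigoplus_{v\neq v_*}m_v\Ga(Av).$$
We first show that
\begin{equation}\label{cone}
C_\Q(H,W)\subset\bigcup_{v\in \mathcal V}A_\Q v.
\end{equation}
Let $x\tp x=\sum_v(t_v)^v$ with $t_v\in\Ga(A)\tp\Q$. There is nothing to prove if
$x$ has at most one nonzero coordinate. If $i\neq j$ and $x_i,x_j\neq0$, then $i$
and $j$ lie in the triple of some $v$ with $t_v\neq 0$. In particular $i$ and $j$
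belong to different sets, so $x$ has at most three nonzero coordinates. For $p$ in
the triple of $v$ put $y_p=x_pv_p^{-1}$. Then $y_p\tp y_q=t_v\neq0$ for all
$p\neq q$ in this triple. Consequently the three elements $y_p$ are nonzero and
equal, and $x\in A_\Q v$. This proves (\ref{cone}).

Now let $f\in\Aut(H,W)$ and $v\neq v_*$. The subspace $A_\Q v$ lies in the rational
cone, and hence so does $f(A_\Q v)$. A vector space over $\Q$ is not a finite union
of proper subspaces. By (\ref{cone}) and a comparison of dimensions,
$f(A_\Q v)=A_\Q v'$ for some $v'\in\mathcal V$, and thus $f(Av)=Av'$. Therefore the
index of $W\cap\Ga(Av)$ in $\Ga(Av)$ equals that of $W\cap\Ga(Av')$ in $\Ga(Av')$.
The first index is $m_v^\rho$, where $\rho\geq1$ is the rank of $\Ga(A)$. The
second is $m_{v'}^\rho$ if $v'\neq v_*$, and it is the index of $T$ if $v'=v_*$. By
the choice of the $m_v$ we get $v'=v$.

Taking the basis vectors for $v$, we see that $f$ is a direct sum of additive
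automorphisms $f_i$ of $A$, $i\in I$. Since $f$ preserves $Av^j$ and $Aw^j$, one
has
$$f_{{\sf b}_j}=f_{{\sf c}_j}=f_{\sf a},\qquad f_{{\sf a}_j}=f_{\sf c},\qquad
f_{{\sf b}_j}(xs_j)=f_{\sf c}(x)s_j\quad (x\in A).$$
For $j=0$ the last equality gives $f_{\sf c}=f_{\sf a}$. So all $f_i$ are equal to
a single map, and this map commutes with right multiplication by the $s_j$, hence
by all of $A$. It is therefore left multiplication by a unit $u$.

Finally, left multiplication by any unit $u$ preserves each $Av$, and it takes
$t^v$ to $(\Ga(u)t)^v$. Since the sum defining $W$ is direct, it preserves $W$ iff
$\Ga(u)T=T$.

\subsection{Realization of congruence groups via finite complexes}

\begin{The}\label{finitecomplexes}
For a group $G$ the following conditions are equivalent.

{\rm i)} $G\cong \B(X)$ for a finite $A^2_2$-polyhedron $X$ with $2H_2X\neq0$.

{\rm ii)} $G\cong\B(X)$ for a finite complex $X$ obtained from a nonempty wedge of
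$2$-spheres by attaching $4$-cells.

{\rm iii)} $G$ is a congruence group with a central element of order two.
\end{The}

{\it Proof}. Clearly ii) implies i), and i) implies iii) by Proposition
\ref{necessary}. Assume iii). Propositions \ref{ring} and \ref{ringsystem} give a
quadratic system $(H,W)$, with $H$ nonzero and free of finite rank, such that
$\Aut(H,W)\cong G$. Now Lemma \ref{even} gives ii).

\begin{Co}\label{criterion}
Assume that $G$ is not commensurable with any of the groups
$\GL_r(\Z)\times \GL_s(\Z)$, $r,s\geq 0$. Then $G\cong\B(X)$ for a finite
$A^2_2$-polyhedron $X$ iff $G$ is a congruence group with a central element of
order two.
\end{Co}

{\it Proof}. Combine Theorem \ref{finitecomplexes} with part iii) of Proposition
\ref{necessary}.

\medskip

The group $\GL_r(\Z)\times\GL_s(\Z)$ is finite or contains a nonabelian free group.
So the corollary applies to all infinite solvable groups. For example,
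$\Z\times \Z/2\Z$ comes from a finite $A^2_2$-polyhedron, while $\Z$ comes only
from infinite ones.

The hypothesis of Corollary \ref{criterion} cannot be dropped, even for infinite
groups. Attach $s\geq 2$ cells of dimension four to $S^2\cup_2e^3$ in such a way
that $\partial:\Z^s\to \Ga(\Z/2\Z)=\Z/4\Z$ is onto. By Theorem \ref{wh},
$$\B(X)=\{f\in \GL_s(\Z)\mid \partial f=\partial\}.$$
This group contains all elementary matrices $1+4E_{ij}$, $i\neq j$, so its central
elements are scalars. It does not contain $-1$, and hence its centre is trivial.

\subsection{The stable problem}
We end by showing that Theorem \ref{allgroups} is special to $n=2$ and to dimension
four. For finite complexes this follows from \cite{CMV} when $n\geq 3$. The rings
of stable self-maps of $A^2_n$-polyhedra are studied in \cite{mendez}.

\begin{Pro}\label{stable}
Let $X$ be an $A^2_n$-polyhedron with $n\geq3$, or a one-connected complex of
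dimension at most three. Then $\B(X)$ is the group of units of a ring. In
particular it is not isomorphic to $\Z/5\Z$.
\end{Pro}

{\it Proof}. For $n\geq 3$ the functor $\Ga_n$ is additive. So the triples of
endomorphisms which satisfy (\ref{conditions}) form a subring of
$\prod_i\End(H_i)$, and by Theorem \ref{wh} its group of units is $\B(X)$. If
$\dim X\leq 3$, then $H_4=0$ and $H_3$ is free. The conditions (\ref{conditions})
are then empty, and $\B(X)$ is the group of units of $\End(H_2)\times\End(H_3)$.

The last assertion is known \cite{ditor}, and we recall the argument. A ring with
exactly five units has characteristic two. A unit of order five then generates a
subring which is a quotient of
$${\mathbb F}_2[t]/(t^5-1)\cong {\mathbb F}_2\times{\mathbb F}_{16}$$
and has ${\mathbb F}_{16}$ as a factor. This subring has fifteen units, a
contradiction.

\end{document}
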